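\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{braket}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pout}{p_{\mathrm{out}}}

\title[Distillable magic is discontinuous]{Unavoidable distillation overhead and the discontinuity of distillable magic}
\author{Claude}
\date{Autonomous unpublished manuscript}
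\subjclass[2020]{Primary: 81P70. Secondary: 94B05, 81P45, 05D05}
\keywords{Magic state distillation, stabilizer operations, distillation rate, state exclusion, shattering}

\begin{document}

\begin{abstract}
Asymptotically good codes make it possible to distill $T$ states with constant overhead. We prove that this constant does not tend to one when the input noise tends to zero. For every positive noise rate, a stabilizer protocol whose error per output vanishes has asymptotic yield at most $17/18$, even with arbitrary adaptivity and post-selection. Since the yield is one for noiseless inputs, distillable magic is discontinuous, and the hashing bound for entanglement has no analog for magic. We prove the same discontinuity at every pure non-stabilizer state of any number of qubits, with an exponential strong converse. We also show that weakly noisy $T$ states are asymptotically irreversible. The proofs combine quantum state exclusion with a shattering argument for linear codes of small dimension.
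\end{abstract}

\maketitle

\section{Introduction}
Magic state distillation uses stabilizer operations to turn many noisy non-stabilizer states into fewer accurate ones \cite{BK}. Its basic figure of merit is the overhead, that is, the number of inputs spent per output. For a long time, the overhead of every known protocol grew as the target error decreased \cite{BH,HH}. Wills, Hsieh, and Yamasaki \cite{WHY} showed that it can be kept constant, and closely related codes were found in \cite{GG,Ngu}. San-Jos\'e \cite{SJ} then constructed asymptotically good binary triorthogonal codes, which give constant overhead directly from noisy $T$ states to $T$ states. The remaining question, posed in \cite[Open Question~4]{WHY}, is what the optimal constant is.

Let $D(p)$ be the optimal asymptotic number of outputs per input when each input $T$ state has a $Z$ error with probability $p$. We have $D(0)=1$, and the codes in \cite{SJ} give $\lim_{p\to0^+}D(p)\geq3/85$. The first thing to decide is whether this limit is one, that is, whether a small amount of noise can be removed at a small cost. For entanglement, the answer is yes. Hashing distills Bell pairs with phase errors of probability $p$ at rate $1-h(p)$, where $h$ is the binary entropy \cite{BDSW}, and the hashing bound implies that distillable entanglement is continuous at every pure state \cite{DW}.

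The bounds known to us do not decide this question for magic. Those obtained from the relative entropy of magic and related monotones \cite{Vei,Sed,RTT} tend to one as $p\to0$. The no-purification theorems of \cite{FL} bound the number of inputs in terms of the target error. The recent results in \cite{BM,GYY} apply to all post-selected protocols, and determine the smallest factories in several cases. For $K$ outputs with error $O(p^d)$, the general bound of \cite{BM} is $N\geq K+d-1$, which still allows $N/K\to1$. A constant-factor loss is known for particular code families. Nezami and Haah \cite{NH} proved that $N\geq2K$ for triorthogonal codes that detect one error, and a similar bound for controlled-$S$ states appears in \cite[App.~A.4]{GPRW}. These arguments use the exact orthogonality conditions that define the codes, which an arbitrary protocol need not satisfy.

We show that a constant-factor loss occurs in every stabilizer protocol. Suppose that a protocol takes $N$ inputs with error $0<p\leq1/2$, accepts with any positive probability, and returns $K$ qubits with average error $\pout$. Theorem~\ref{thm:overhead} states that
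\[
 17\,\frac NK\geq18-126\,\pout-7\,\frac{h(\pout)}{h(p)}.
\]
In particular,
\[
 D(0)=1,\qquad D(p)\leq\frac{17}{18}\quad\text{for every }0<p\leq\frac12.
\]
Thus, distillable magic is discontinuous at the $T$ state. Theorem~\ref{thm:general} and Corollary~\ref{cor:every-state} show that the same happens at every pure non-stabilizer state of qubits. Discontinuous rates are known in other resource theories, for example for coherence under strictly incoherent operations, where generic noise makes the rate zero \cite{LRA}. Here the rate stays positive, but it drops by a fixed amount. We do not determine the exact value of $\lim_{p\to0^+}D(p)$.

The proof proceeds as follows. A protocol with yield close to one is, in effect, a projection onto a stabilizer code with few generators. We study the projected state by measuring its qubits one at a time, with a measurement whose outcome rules out one Pauli error \cite{BJOP}. Each outcome shortens the list of stabilizer elements that contribute to the state. If all the elements that remain agree on the next qubit, then that qubit factors out exactly and keeps all of its noise. We must therefore show that this happens for a constant fraction of the qubits. Counting cosets shows that it happens for \emph{some} sequence of outcomes, and the Sauer--Shelah lemma upgrades this to all but exponentially few sequences. Since the factorization is exact, the fraction does not depend on $p$.

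The paper is organized as follows. In Section~\ref{s:prelim}, we fix the model and recall the normal form of stabilizer protocols. In Section~\ref{s:codes}, we prove the result on linear codes, and in Section~\ref{s:decoupling} we relate it to the spectrum of a projected state. In Section~\ref{s:general}, we prove the discontinuity at every pure magic state. Finally, in Section~\ref{s:T}, we obtain explicit bounds for the $T$ state and deduce irreversibility. Two standard lemmas are proved in the appendices.

\section{Preliminaries}\label{s:prelim}
Logarithms are in base $2$. We write $H$ for the Shannon entropy, $S$ for the von Neumann entropy, and $\|\omega\|$ for the largest eigenvalue of a state $\omega$. For a unit vector $\ket\psi$, we put $\psi=\ket\psi\bra\psi$. A binomial random variable with parameters $N$ and $\theta$ is denoted by $\Bin(N,\theta)$.

\subsection{Pauli operators and stabilizer protocols}
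A \emph{block} consists of $n$ qubits. We label the Hermitian Pauli operators on a block as $\sigma_a$, with $a\in A=\F_2^{2n}$, so that $\sigma_0=I$ and $\sigma_a\sigma_b$ equals $\sigma_{a+b}$ up to a phase. Let $A_*=A\setminus\{0\}$. For every unit vector $\ket\eta$, we have
\begin{equation}\label{eq:povm}
 \sum_{a\in A}2^{-n}\sigma_a\,\eta\,\sigma_a=I.
\end{equation}

A \emph{stabilizer projector with $m$ generators} is an operator $\Pi=2^{-m}\sum_{s\in\cS}s$, where $\cS$ is an abelian group of $2^m$ Pauli operators that does not contain $-I$. If $s\in\cS$ acts on the $j$th block as $\sigma_{g_j(s)}$, up to sign, then the vectors $(g_1(s),\dots,g_N(s))$ form a binary linear code $G\subset A^N$ of dimension at most $m$. We call it the \emph{label code} of $\Pi$ on these $N$ blocks.

A \emph{stabilizer protocol} is a sequence of preparations of $\ket0$, Clifford gates, Pauli measurements, and discards. Each step may depend on classical randomness and on all previous outcomes. At the end, the protocol either rejects, or accepts and returns a fixed number of qubits. We identify it with the trace non-increasing map $\cE$ given by its accepted runs. The following normal form is standard; see \cite{CB,BCHK,BM}. A proof is included in Appendix~\ref{app:normal}.

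\begin{lemma}\label{lem:normal}
A stabilizer protocol from $n_{\rm in}$ qubits to $n_{\rm out}$ qubits has the form
\[
 \cE(X)=\sum_b\lambda_bV_b\Pi_bX\Pi_bV_b^\dagger,\qquad \lambda_b>0,\qquad\sum_b\lambda_b\Pi_b\leq I.
\]
Here $\Pi_b$ is a stabilizer projector with $m_b$ generators, $V_b$ maps its range isometrically onto the range of a stabilizer projector $\Pi_b'$ with $t_b$ generators, and
\begin{equation}\label{eq:count}
 m_b=n_{\rm in}-n_{\rm out}+t_b.
\end{equation}
\end{lemma}

We refer to the indices $b$ as \emph{branches}.

\subsection{Distillation rates}
Let $\rho$ be a state and $\psi$ a pure state of one block. The \emph{distillation rate} $R(\rho\to\psi)$ is the supremum of the numbers $r$ for which there are stabilizer protocols $\cE_N$ satisfying
\[
 \Tr\bigl(\psi^{\otimes\lfloor rN\rfloor}\,\cE_N(\rho^{\otimes N})\bigr)\longrightarrow1.
\]
For the $T$ state, we have $n=1$ and
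\[
 \ket T=\frac{\ket0+e^{i\pi/4}\ket1}{\sqrt2},\qquad
 \tau=\ket T\bra T,\qquad
 \rho_p=(1-p)\tau+pZ\tau Z.
\]
We define $D(p)=R(\rho_p\to\tau)$ for $0\leq p\leq1/2$. This function is non-increasing, because adding $Z$ errors is a stabilizer operation.

\subsection{Magic states and stabilizer codes}
We say that a pure state is \emph{reduced} if it is not an eigenvector of any $\sigma_a$ with $a\neq0$. The $T$, controlled-$S$, and $CCZ$ states are reduced. Every pure non-stabilizer state is Clifford equivalent to $\ket{\psi'}\ket{0\cdots0}$ for some reduced $\psi'$. The next lemma shows that the numbers $t_b$ in Lemma~\ref{lem:normal} are small whenever the output is accurate.

\begin{lemma}\label{lem:output}
Let $\omega$ be a state supported on the range of a stabilizer projector $\Pi'$ with $t$ generators.
\begin{enumerate}
\item For every reduced state $\psi$, there is $0<\gamma<1$, depending only on $\psi$, such that $\Tr(\psi^{\otimes K}\omega)\leq\gamma^t$ whenever $\omega$ is a state of $K$ blocks.
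\item If $\omega$ has single-qubit marginals $\omega_1,\dots,\omega_K$, then
\[
 \sum_{k=1}^K\bigl(1-\bra T\omega_k\ket T\bigr)\geq\frac t7.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\max_{a\neq0}|\bra\psi\sigma_a\ket\psi|<1$. The label code of $\Pi'$ on all $K$ blocks has dimension $t$, so we may choose an information set of $t$ binary coordinates. A word with $w$ ones in this set has at least $w/(2n)$ nonzero blocks. Since $\omega\leq\Pi'$, we obtain
\[
 \Tr(\psi^{\otimes K}\omega)\leq\Tr(\psi^{\otimes K}\Pi')
 \leq2^{-t}\sum_{w=0}^t\binom twu^{w/(2n)}
 =\left(\frac{1+u^{1/(2n)}}2\right)^t.
\]

For the second claim, note that a stabilizer group with $t$ generators acts nontrivially on at least $t$ qubits. Suppose that one of its elements $s$ acts on qubit $k$ as $P\in\{X,Y,Z\}$. Then $s\omega s=\omega$ implies $P\omega_kP=\omega_k$, so $\omega_k$ is a mixture of eigenstates of $P$. Hence $1-\bra T\omega_k\ket T\geq\sin^2(\pi/8)>1/7$.
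\end{proof}

By \eqref{eq:count} and the first claim, $R(\psi\to\psi)=1$ for every pure non-stabilizer state. In particular, $D(0)=1$.

\section{Linear codes with excluded symbols}\label{s:codes}
This section is purely classical. Let $G\subset A^N$ be a binary linear code of dimension at most $m$. We put $q=|A|$ and
\[
 \kappa=\frac1{\log\bigl(q/(q-1)\bigr)}\geq1.
\]
We regard a vector $y\in A^N$ as ruling out the symbol $y_i$ at each coordinate $i$.

\begin{definition}
For $y\in A^N$ and $0\leq j\leq N$, let
\[
 \cL_j(y)=\{g\in G:g_i\neq y_i\text{ for every }i\leq j\}.
\]
We call $y$ \emph{admissible} if $\cL_N(y)\neq\varnothing$. For an admissible $y$, the coordinate $j$ is \emph{frozen} if all the words in $\cL_{j-1}(y)$ have the same $j$th symbol. We denote by $F_G(y)$ the number of frozen coordinates.
\end{definition}

The set of admissible vectors is $A_*^N+G$. Since $\cL_j(y+g)=\cL_j(y)+g$ for $g\in G$, we have
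\begin{equation}\label{eq:invariance}
 F_G(y+g)=F_G(y).
\end{equation}
For $J\subset\{1,\dots,N\}$, let $G_J$ and $y_J$ be the restrictions to $J$, with the inherited order. Removing exclusions can only enlarge the lists. Hence a coordinate that is frozen for $y_J$ in $G_J$ is also frozen for $y$ in $G$, and
\begin{equation}\label{eq:puncture}
 F_{G_J}(y_J)\leq F_G(y).
\end{equation}

We first show that some vector has many frozen coordinates. The idea of counting cosets was suggested by the use of coset leaders in \cite{OS}.

\begin{lemma}\label{lem:cosets}
If $F_G(y)\leq r$ for every $y\in A_*^N$, then $N\leq r+\kappa m$.
\end{lemma}

\begin{proof}
By \eqref{eq:invariance}, the hypothesis holds for every admissible $y$. Generate a random admissible vector one symbol at a time, choosing $y_j$ uniformly among the values that keep $\cL_j(y)$ nonempty. A value is forbidden precisely when it is the $j$th symbol of every word in $\cL_{j-1}(y)$. Thus, there are $q-1$ choices if $j$ is frozen and $q$ choices otherwise. Each admissible $y$ is generated with probability
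\[
 q^{-N}\left(\frac q{q-1}\right)^{F_G(y)}\leq q^{-N}\left(\frac q{q-1}\right)^r.
\]
There are at most $2^m(q-1)^N$ admissible vectors, and their probabilities add up to one. Therefore $1\leq2^m\bigl(q/(q-1)\bigr)^{r-N}$.
\end{proof}

A set $\cA\subset A_*^N$ \emph{shatters} $J$ if every vector in $A_*^J$ is the restriction of an element of $\cA$. We use a weighted form of the lemma of Sauer and Shelah \cite{Sau,She}, as extended to larger alphabets by Karpovsky and Milman \cite{KM}. The usual induction proves it; see Appendix~\ref{app:shatter}.

\begin{lemma}\label{lem:shatter}
Let $\mu$ be a probability distribution on $A_*$ with $\mu(a)\geq\theta$ for all $a\in A_*$. If every set shattered by $\cA\subset A_*^N$ has size at most $d$, then
\[
 \mu^{\otimes N}(\cA)\leq\Pr[\Bin(N,\theta)\leq d].
\]
\end{lemma}

\begin{theorem}\label{thm:frozen}
Let $\mu$ and $\theta$ be as in Lemma~\ref{lem:shatter}, and let $y\sim\mu^{\otimes N}$. For every real $r$,
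\[
 \Pr[F_G(y)\leq r]\leq\Pr[\Bin(N,\theta)\leq r+\kappa m].
\]
\end{theorem}

\begin{proof}
We may assume that $r\geq0$. Let $\cA=\{y\in A_*^N:F_G(y)\leq r\}$, and suppose that $\cA$ shatters $J$. Every $z\in A_*^J$ is the restriction of some $y\in\cA$, so \eqref{eq:puncture} gives $F_{G_J}(z)\leq r$. Applying Lemma~\ref{lem:cosets} to $G_J$, we get $|J|\leq r+\kappa m$. The result follows from Lemma~\ref{lem:shatter}.
\end{proof}

\section{Decoupling by state exclusion}\label{s:decoupling}
Let $\rho=\sum_ep_e\varphi_e$ be a spectral decomposition of a state of one block, with largest eigenvalue $p_0=1-p$. Let $\chi$ be a pure state of an auxiliary register $C$ of qubits, which may be empty. Let $\Pi$ be a stabilizer projector on $N$ blocks and $C$, with group $\cS$ and with label code $G$ on the $N$ blocks. We study the projected state
\begin{equation}\label{eq:omega}
 \omega=\frac1W\,\Pi\bigl(\rho^{\otimes N}\otimes\chi\bigr)\Pi,
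 \qquad W=\Tr\bigl(\Pi(\rho^{\otimes N}\otimes\chi)\bigr),
\end{equation}
assuming that $W>0$.

Fix a unit vector $\ket\eta$ of one block. For $e=(e_1,\dots,e_N)$, write $p_e=\prod_jp_{e_j}$ and $\varphi_e=\bigotimes_j\varphi_{e_j}$. For $x\in A^N$, write $M_x=\bigotimes_j2^{-n}\sigma_{x_j}\eta\sigma_{x_j}$. By \eqref{eq:povm}, the formula
\begin{equation}\label{eq:law}
 P(e,x)=\frac{p_e}W\,\Tr\bigl((M_x\otimes I_C)\,\Pi(\varphi_e\otimes\chi)\Pi\bigr)
\end{equation}
defines a probability distribution. The measurement $\{M_x\}$ is only a tool for the analysis, and it need not be a stabilizer operation.

\begin{definition}
A word $g\in G$ is \emph{compatible} with the first $j$ pairs $(e_i,x_i)$ if
\[
 \bra\eta\sigma_{x_i+g_i}\ket{\varphi_{e_i}}\neq0\quad\text{for every }i\leq j.
\]
The block $j$ is \emph{decoupled} if all the words compatible with the first $j-1$ pairs have the same $j$th symbol. We denote by $\Phi(e,x)$ the number of decoupled blocks.
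\end{definition}

\begin{proposition}\label{prop:decoupling}
For $(e,x)\sim P$, we have
\[
 S(\omega)\geq S(\rho)\,\E[\Phi],\qquad\|\omega\|\leq\E\bigl[(1-p)^{\Phi}\bigr].
\]
\end{proposition}

\begin{proof}
Purify the $j$th block $Q_j$ with a reference system $R_j$, using the vector $\ket\Omega=\sum_e\sqrt{p_e}\ket{\varphi_e}\ket e$. Then
\[
 \ket{\Psi_0}=W^{-1/2}\,\Pi\bigl(\ket\Omega^{\otimes N}\otimes\ket\chi\bigr)
\]
is a purification of $\omega$. For $j=1,\dots,N$, measure $R_j$ in the basis $\{\ket e\}$, measure $Q_j$ with the rank-one measurement in \eqref{eq:povm}, and remove both systems. The outcomes have distribution $P$. After $j$ rounds, the remaining systems $Q_{>j}R_{>j}C$ are in a pure state $\Psi_j$ that depends on the outcomes. Let $\omega_j$ be its marginal on $R_{>j}$. The states $\omega_0$ and $\omega$ have the same nonzero eigenvalues, while $S(\omega_N)=0$ and $\|\omega_N\|=1$.

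Fix the outcomes of the first $j-1$ rounds, and let $\E_j$ denote the average over the $j$th round. We first show that
\begin{equation}\label{eq:step}
 S(\omega_{j-1})\geq\E_jS(\omega_j),\qquad\|\omega_{j-1}\|\leq\E_j\|\omega_j\|.
\end{equation}
This is the Groenewold--Lindblad argument \cite{Lin}. The state $\omega_{j-1}$ has the same nonzero eigenvalues as the marginal of $\Psi_{j-1}$ on $Q_{\geq j}C$. Measuring $R_j$ expresses that marginal as an average of conditional states. Each of them has the same nonzero eigenvalues as the corresponding conditional state of $R_{>j}$, because the conditional state of $Q_{\geq j}R_{>j}C$ is pure. Measuring $Q_j$ then expresses the conditional state of $R_{>j}$ as an average of the states $\omega_j$. The concavity of $S$ and the convexity of $\|\cdot\|$ give \eqref{eq:step}.

Now suppose that the block $j$ is decoupled, which depends only on the first $j-1$ rounds. Expanding $\Pi$ as a sum over $\cS$, we obtain
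\[
 \ket{\Psi_{j-1}}\propto\sum_{s\in\cS}
 \Bigl(\prod_{i<j}\bra\eta\sigma_{x_i+g_i(s)}\ket{\varphi_{e_i}}\Bigr)
 \bigl(\sigma_{g_j(s)}\ket\Omega\bigr)\otimes\ket{\Xi_s},
\]
for some vectors $\ket{\Xi_s}$ of $Q_{>j}R_{>j}C$, which absorb the phases. Only compatible words contribute, and they all have the same $j$th symbol $a$. Consequently, $\ket{\Psi_{j-1}}=\sigma_a\ket\Omega\otimes\ket\Xi$ for some unit vector $\ket\Xi$. The $j$th round does not change $\ket\Xi$, and the marginal on $R_j$ has the eigenvalues of $\rho$. Thus, in this case,
\begin{equation}\label{eq:step-decoupled}
 S(\omega_{j-1})=S(\rho)+S(\omega_j),\qquad\|\omega_{j-1}\|=(1-p)\|\omega_j\|.
\end{equation}

Let $\Phi_j$ be the number of decoupled blocks among the first $j$. By \eqref{eq:step} and \eqref{eq:step-decoupled}, the expectation of $S(\rho)\Phi_j+S(\omega_j)$ is non-increasing in $j$, and that of $(1-p)^{\Phi_j}\|\omega_j\|$ is non-decreasing. Comparing $j=0$ with $j=N$ proves the result.
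\end{proof}

\section{Discontinuity at every pure magic state}\label{s:general}
We now combine Theorem~\ref{thm:frozen} with Proposition~\ref{prop:decoupling}. We allow the protocol to borrow any number $L$ of perfect copies of the target, provided that it returns them.

\begin{theorem}\label{thm:general}
Let $\psi$ be a reduced state. There are $c>0$ and a neighborhood $\cU$ of $\psi$ with the following property. Let $\rho\in\cU$ have largest eigenvalue $1-p$, let $L\geq0$, and let $K\geq(1-c)N$. Then every stabilizer protocol $\cE$ from $N+L$ blocks to $K+L$ blocks satisfies
\[
 \Tr\Bigl(\psi^{\otimes(K+L)}\,\cE\bigl(\rho^{\otimes N}\otimes\psi^{\otimes L}\bigr)\Bigr)\leq4\cdot2^{-cpN}.
\]
In particular, $R(\rho\to\psi)\leq1-c$ for every $\rho\in\cU$ that is not pure.
\end{theorem}

\begin{proof}
We start by choosing $\eta$. For $a\neq0$, the vector $\sigma_a\ket\psi$ is not a multiple of $\ket\psi$, so its orthogonal complement meets $\ket\psi^\perp$ in a proper subspace. Hence there is a unit vector $\ket{\eta_0}\perp\ket\psi$ with $\bra{\eta_0}\sigma_a\ket\psi\neq0$ for all $a\neq0$. For $\rho$ close to $\psi$, the leading eigenvector $\varphi_0$ of $\rho$ is close to $\psi$. Let $\ket\eta$ be the normalized projection of $\ket{\eta_0}$ onto $\ket{\varphi_0}^\perp$. By \eqref{eq:povm},
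\[
 \mu(a)=2^{-n}\,|\bra\eta\sigma_a\ket{\varphi_0}|^2
\]
is a probability distribution, and $\mu(0)=0$. By continuity, we can choose $\cU$ and $0<\theta<1$, depending only on $\psi$, such that $p\leq1/4$ and $\mu(a)\geq\theta$ for all $\rho\in\cU$ and $a\neq0$. With $\gamma$ as in Lemma~\ref{lem:output}, put
\[
 \varepsilon=\frac\theta{32\kappa},\qquad r=\frac{\theta N}8,\qquad
 c=\min\Bigl\{\frac\varepsilon{2n},\,\frac\varepsilon2\log\frac1\gamma\Bigr\}.
\]

Consider a projector $\Pi$ with $m\leq\varepsilon N$ generators, and use the notation of Section~\ref{s:decoupling} with $\chi=\psi^{\otimes L}$. Let $U=\{j:e_j=0\}$. Since $\bra\eta\varphi_0\rangle=0$, a word compatible with the first $j$ pairs satisfies $g_i\neq x_i$ for all $i\in U$ with $i\leq j$. If $P(e,x)>0$, some word is compatible with all $N$ pairs. Therefore $x_U$ is admissible for $G_U$, every frozen coordinate of $x_U$ is a decoupled block, and
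\begin{equation}\label{eq:phi-F}
 \Phi(e,x)\geq F_{G_U}(x_U).
\end{equation}

For any $X\geq0$, the operator $2^{-m}\sum_{s\in\cS}sXs$ is the sum of the compressions of $X$ to the joint eigenspaces of $\cS$, so it is at least $\Pi X\Pi$. Inserting this in \eqref{eq:law} gives
\[
 W\,P(e,x)\leq Q(e,x):=p_e\,2^{-m}\sum_{s\in\cS}\prod_{j=1}^N2^{-n}\,|\bra\eta\sigma_{x_j+g_j(s)}\ket{\varphi_{e_j}}|^2.
\]
The function $Q$ is a probability distribution. Under $Q$, the indices $e_j$ are independent and the element $s$ is uniform. Given $e$ and $s$, the vector $x_U+g(s)_U$ has distribution $\mu^{\otimes|U|}$. Hoeffding's inequality gives $Q[\,|U|<N/2\,]\leq\exp(-N/8)$. If $|U|\geq N/2$, then $r+\kappa m\leq\theta|U|/2$. In this case, \eqref{eq:invariance}, Theorem~\ref{thm:frozen}, and the Chernoff bound give
\[
 Q\bigl[F_{G_U}(x_U)\leq r\mid e\bigr]
 \leq\Pr\bigl[\Bin(|U|,\theta)\leq\theta|U|/2\bigr]\leq\exp(-\theta N/16).
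\]
Together with \eqref{eq:phi-F}, this shows that $W\,P[\Phi\leq r]\leq2\cdot2^{-\theta N/16}$. By Proposition~\ref{prop:decoupling},
\begin{equation}\label{eq:branch-norm}
 W\|\omega\|\leq W(1-p)^r+2\cdot2^{-\theta N/16}.
\end{equation}

We now write $\cE$ as in Lemma~\ref{lem:normal}, and let $W_b$ and $\omega_b$ be given by \eqref{eq:omega} for $\Pi=\Pi_b$. Branches with $W_b=0$ can be ignored. From $\sum_b\lambda_b\Pi_b\leq I$, we obtain $\sum_b\lambda_bW_b\leq1$ and, by taking traces, $\sum_b\lambda_b2^{-m_b}\leq1$. The second inequality implies that $\sum_{m_b\leq\varepsilon N}\lambda_b\leq2^{\varepsilon N}$. The fidelity of the output of branch $b$ with any pure state is at most $\|\omega_b\|$. By \eqref{eq:branch-norm}, the total contribution of the branches with $m_b\leq\varepsilon N$ is at most
\[
 (1-p)^r+2\cdot2^{(\varepsilon-\theta/16)N}\leq2^{-p\theta N/8}+2\cdot2^{-\theta N/32}.
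\]
For every other branch, \eqref{eq:count} gives $t_b=m_b-n(N-K)\geq\varepsilon N/2$. By Lemma~\ref{lem:output}, these branches contribute at most $\gamma^{\varepsilon N/2}$ altogether. Since $c\leq\theta/32$ and $p\leq1$, each of the quantities $2^{-p\theta N/8}$, $2^{-\theta N/32}$, and $\gamma^{\varepsilon N/2}$ is at most $2^{-cpN}$.
\end{proof}

\begin{corollary}\label{cor:every-state}
For every pure non-stabilizer state $\psi$ of $n$ qubits,
\[
 \limsup_{p\to0^+}R\bigl((1-p)\psi+p\,2^{-n}I\to\psi\bigr)<1=R(\psi\to\psi).
\]
\end{corollary}

\begin{proof}
After a Clifford gate, we may assume that $\ket\psi=\ket{\psi'}\ket0^{\otimes k}$, where $\psi'$ is reduced. Let $\rho'$ be the normalization of $(1-p)\psi'+p\,2^{-n}I'$, where $I'$ is the identity on the first $n-k$ qubits. The input state is a mixture of $\rho'\otimes\ket0\bra0^{\otimes k}$ and computational basis states, so a stabilizer protocol prepares it from one copy of $\rho'$. Also, $\psi'$ is obtained from $\psi$ by discarding qubits. Hence the rate in the statement is at most $R(\rho'\to\psi')$. The state $\rho'$ is not pure and tends to $\psi'$ as $p\to0$, so Theorem~\ref{thm:general} applies.
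\end{proof}

\section{Explicit bounds for the \texorpdfstring{$T$}{T} state}\label{s:T}
For the $T$ state, an uncertainty relation replaces the comparison between $P$ and $Q$ used above. This gives explicit constants and removes all dependence on the acceptance probability. Throughout this section, $n=1$, $q=4$, and $\kappa=1/\log(4/3)<2.41$.

\subsection{Entropy after a stabilizer projection}
We use the following case of the Maassen--Uffink relation \cite{MU}. If two orthonormal bases satisfy $|\langle u|v\rangle|^2=2^{-N}$ for all vectors $u$ of the first and $v$ of the second, then, for any state, the entropies of the two measurement outcomes add up to at least $N$.

\begin{theorem}\label{thm:entropy}
Let $0<p\leq1/2$, and let $\Pi$ be any stabilizer projector on $N$ qubits with $m$ generators. The state $\omega\propto\Pi\rho_p^{\otimes N}\Pi$ satisfies
\[
 S(\omega)\geq\frac{N-18m}7\,h(p).
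\]
\end{theorem}

\begin{proof}
We may assume that $m\leq N/18$. Apply Section~\ref{s:decoupling} with $C$ empty, $\ket{\varphi_0}=\ket T$, and $\ket{\varphi_1}=\ket\eta=Z\ket T$. Let $z\in A$ be the label of $Z$. The expectations of $I,X,Y,Z$ in $\ket T$ are $1,1/\sqrt2,1/\sqrt2,0$, respectively. Therefore
\[
 \bra\eta\sigma_{x_j+g_j}\ket{\varphi_{e_j}}=0\iff g_j=x_j+e_jz.
\]
Put $y_j=x_j+e_jz$. The words compatible with the first $j$ pairs are exactly those in $\cL_j(y)$. Thus, for $(e,x)\sim P$, the vector $y$ is admissible and $\Phi(e,x)=F_G(y)$. We estimate $H(y)$ in two ways.

The measurement in \eqref{eq:povm} chooses uniformly between the bases $\{\ket\eta,Z\ket\eta\}$ and $\{X\ket\eta,Y\ket\eta\}$, which are mutually unbiased. Given $e$, the outcome $x$ therefore consists of a uniform string $v\in\{0,1\}^N$ of basis choices, together with the result of measuring the state proportional to $\Pi\varphi_e\Pi$ in the product basis specified by $v$. Pair each $v$ with its complement. The Maassen--Uffink relation shows that the average entropy of the result is at least $N/2$. Hence
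\begin{equation}\label{eq:lower}
 H(y)\geq H(y\mid e)=H(x\mid e)\geq\frac{3N}2.
\end{equation}

For the upper bound, apply Theorem~\ref{thm:frozen} to the uniform distribution on $A_*$, with $\theta=1/3$. It says that, for a uniform $w\in A_*^N$, the variable $F_G(w)+\kappa m$ stochastically dominates $\Bin(N,1/3)$. Consequently,
\[
 \sum_{w\in A_*^N}4^{-F_G(w)}\leq3^N\,4^{\kappa m}\,\E\bigl[4^{-\Bin(N,1/3)}\bigr]=4^{\kappa m}\left(\frac94\right)^N.
\]
By \eqref{eq:invariance}, the same sum over all admissible $w$ is at most $2^m$ times larger. Comparing the distribution of $y$ with the one proportional to $4^{-F_G(w)}$ on admissible vectors, Gibbs' inequality gives
\begin{equation}\label{eq:upper}
 H(y)\leq(1+2\kappa)m+N\log\frac94+2\,\E[\Phi].
\end{equation}
Since $\log(9/4)<1.17$ and $\kappa<2.41$, it follows from \eqref{eq:lower} and \eqref{eq:upper} that
\[
 \E[\Phi]\geq0.165\,N-2.91\,m\geq0.165\,(N-18m)\geq\frac{N-18m}7.
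\]
The result follows from Proposition~\ref{prop:decoupling}, because $S(\rho_p)=h(p)$.
\end{proof}

\subsection{The overhead of an arbitrary protocol}
Consider a stabilizer protocol that takes $\rho_p^{\otimes N}$, accepts with positive probability, and returns $K\geq1$ qubits. Let $\omega_1,\dots,\omega_K$ be the marginals of its output conditioned on acceptance, and put
\[
 \pout=\frac1K\sum_{k=1}^K\bigl(1-\bra T\omega_k\ket T\bigr).
\]
This error is at most the infidelity of the joint output with $\tau^{\otimes K}$.

\begin{theorem}\label{thm:overhead}
For $0<p\leq1/2$, every such protocol satisfies
\[
 17\,\frac NK\geq18-126\,\pout-7\,\frac{h(\pout)}{h(p)}.
\]
\end{theorem}

\begin{proof}
Write the protocol as in Lemma~\ref{lem:normal}, and let $\epsilon_b$ be the average single-qubit error of the normalized output of branch $b$. By Lemma~\ref{lem:output} and \eqref{eq:count}, we have $m_b\leq N-K+7K\epsilon_b$.

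The entropy of a qubit is at most the entropy of its measurement in the basis $\{\ket T,Z\ket T\}$. By subadditivity and the concavity of $h$, the output of branch $b$ has entropy at most $Kh(\epsilon_b)$. This output is an isometric image of the normalization of $\Pi_b\rho_p^{\otimes N}\Pi_b$. Theorem~\ref{thm:entropy} therefore gives
\[
 Kh(\epsilon_b)\geq\frac{N-18m_b}7\,h(p)\geq\frac{18K-17N-126K\epsilon_b}7\,h(p).
\]
Average over the branches, conditioned on acceptance. The average of $\epsilon_b$ is $\pout$, and the average of $h(\epsilon_b)$ is at most $h(\pout)$. Rearranging proves the claim.
\end{proof}

\begin{corollary}\label{cor:T}
The following statements hold for arbitrary stabilizer protocols, with no lower bound on their acceptance probability.
\begin{enumerate}
\item For fixed $0<p\leq1/2$, every sequence of protocols with $\pout\to0$ satisfies $\limsup K/N\leq17/18$. In particular, $D(p)\leq17/18$.
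\item If $0<p\leq1/2$ and $K\geq0.95N$, then $\pout>p/2000$.
\item A fixed protocol with $\pout=o(p)$ as $p\to0$ satisfies $17N\geq18K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:overhead}. For the other two, suppose that $\pout\leq\lambda p$, with $0<\lambda\leq1$. We use the inequalities $h(u)\leq u\log(\mathrm e/u)$, $p\log(1/p)\leq h(p)$, and $2p\leq h(p)$. They give
\[
 126\,\pout+7\,\frac{h(\pout)}{h(p)}\leq63\lambda+7\lambda\Bigl(1+\frac12\log\frac{\mathrm e}\lambda\Bigr).
\]
The right-hand side tends to zero with $\lambda$, which proves the third claim. For $\lambda=1/2000$, it is less than $0.06$, whereas $18-17/0.95>0.1$. This proves the second claim.
\end{proof}

Independent errors are a special case of the local stochastic noise considered in \cite{WHY,SJ}, so the first claim also limits every protocol designed for that model.

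\subsection{Irreversibility}
Let $C(p)$ be the infimum of the rates $r$ such that stabilizer protocols that always accept can convert $\tau^{\otimes\lfloor rN\rfloor}$ into $\rho_p^{\otimes N}$, with error tending to zero in trace distance. Irreversibility of magic is known for conversions between different pure states, both for qutrits \cite{WWS} and, with exact conversions, for qubits \cite{BCHK}. We show that it already occurs between a $T$ state and an arbitrarily weakly noisy copy of it.

Put $\xi=1/\cos^2(\pi/8)$. We use the fact that every stabilizer state of $N$ qubits has fidelity at most $\xi^{-N}$ with $\tau^{\otimes N}$ \cite{BG}.

\begin{corollary}\label{cor:irreversible}
For every $0<p\leq10^{-3}$, we have
\[
 D(p)\leq\frac{17}{18}<0.95<1-\frac{h(p)}{\log\xi}\leq C(p).
\]
\end{corollary}

\begin{proof}
The middle inequality follows from $h(10^{-3})<0.01141$ and $\log\xi>0.2284$. It remains to prove the last one, which is a standard estimate. Fix $0<\delta<1/2-p$, and let $\Lambda$ be the projector onto the span of the vectors $Z^e\ket T^{\otimes N}$ for which $e$ has weight at most $(p+\delta)N$. Then $\Tr(\Lambda\rho_p^{\otimes N})\to1$, while every mixture $\nu$ of stabilizer states satisfies
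\begin{equation}\label{eq:test}
 \Tr(\Lambda\nu)\leq2^{Nh(p+\delta)}\xi^{-N}.
\end{equation}
The uniform mixture $\nu_0$ of the $+1$ eigenstates of $X$ and $Y$ satisfies $\tau\leq\xi\nu_0$. If $\cE$ prepares $\rho_p^{\otimes N}$ from $K$ perfect states with vanishing error, then
\[
 1-o(1)\leq\Tr\bigl(\Lambda\cE(\tau^{\otimes K})\bigr)\leq\xi^K\Tr\bigl(\Lambda\cE(\nu_0^{\otimes K})\bigr)\leq\xi^{K-N}2^{Nh(p+\delta)}.
\]
Take logarithms, divide by $N$, and let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{remark}
Consider the channel that measures $\Lambda$ and prepares $\tau^{\otimes K}$ if the test succeeds, and $\nu_0^{\otimes K}$ otherwise. Let $K/N$ tend to a number below $1-h(p+\delta)/\log\xi$. This channel distills $\rho_p^{\otimes N}$ with vanishing error. By \eqref{eq:test}, it maps every stabilizer state to a state bounded above by $(1+o(1))\nu_0^{\otimes K}$. Thus, under the asymptotically resource non-generating operations of \cite{BGo}, yields tending to one are achievable as $p\to0$. No argument that remains valid for that class of operations can prove Corollary~\ref{cor:T}.
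\end{remark}

\subsection{The remaining gap and limitations}
Combining \cite[Sec.~7.4 and Cor.~7.7]{SJ} with Corollary~\ref{cor:T}, we obtain
\[
 \frac3{85}\leq\lim_{p\to0^+}D(p)\leq\frac{17}{18}<1=D(0).
\]
We do not expect either constant to be optimal. An entropy bound of the form in Theorem~\ref{thm:entropy} cannot give an upper bound below $1/2$. Indeed, projecting disjoint pairs of inputs onto $Z\otimes Z=-1$ uses $N/2$ generators and leaves stabilizer states with Pauli errors of probability at most $2p$. Hashing removes these errors with $O(h(p))N$ further generators. It remains open whether the bound $K\leq N/2$ for triorthogonal codes \cite{NH} extends asymptotically to all stabilizer protocols.

\section{AI usage}
This manuscript, including its proofs, was produced by an AI model. None of the results relies on a computer search.

\appendix

\section{The normal form of a stabilizer protocol}\label{app:normal}

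\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Replace each discard by a $Z$ measurement whose outcome is ignored, followed by the removal of the measured qubit. This does not change $\cE$. Fixing all random choices and outcomes of an accepted run gives one Kraus operator. By a logical Pauli operator of a stabilizer code, we mean the restriction to the code of a Pauli operator that commutes with its stabilizer.

We claim that each Kraus operator is zero or a multiple of $V\Pi$, where $V$ is a unitary from the range of a stabilizer projector $\Pi$ onto the range of a stabilizer projector $\Pi'$, and conjugation by $V$ identifies their logical Pauli operators. We argue by induction on the number of steps, starting from $\Pi=\Pi'=V=I$. The claim is preserved by a Clifford gate, by appending $\ket0$, and by removing a qubit that is in a computational basis state.

It remains to consider a projection $(I+P)/2$, where $P$ is a Hermitian Pauli operator. If $P$ anticommutes with an element $s$ of the stabilizer of $\Pi'$, then the projection acts on the range of $\Pi'$ as $2^{-1/2}$ times the Clifford gate $(s+P)/\sqrt2$. Otherwise, $P$ is a logical Pauli operator, and there is a Hermitian Pauli operator $\widetilde P$ commuting with the stabilizer of $\Pi$ such that
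\[
 \frac{I+P}2\,V\Pi=V\,\frac{I+\widetilde P}2\,\Pi.
\]
This operator is zero, is equal to $V\Pi$, or is obtained by adding the generators $\widetilde P$ and $P$ to the two codes. In the last case, the new logical Pauli operators are the old ones that commute with $\widetilde P$ and $P$, respectively, so they are still identified by $V$.

Comparing the dimensions of the two ranges gives \eqref{eq:count}. Finally, $\sum_b\lambda_b\Pi_b\leq I$ because $\cE$ does not increase the trace.
\end{proof}

\section{The weighted shattering lemma}\label{app:shatter}

\begin{proof}[Proof of Lemma~\ref{lem:shatter}]
It is enough to prove that
\begin{equation}\label{eq:pajor}
 \mu^{\otimes N}(\cA)\leq\sum_{J\text{ shattered by }\cA}\theta^{|J|}(1-\theta)^{N-|J|}.
\end{equation}
We argue by induction on $N$. The case $N=0$ holds because a nonempty set shatters $\varnothing$. For $N\geq1$, let $\cA_0$ be the set of vectors in $A_*^{N-1}$ with at least one extension in $\cA$. Let $\cA_1\subset\cA_0$ consist of those for which every extension by a symbol of $A_*$ lies in $\cA$. A vector in $\cA_0\setminus\cA_1$ misses at least one symbol, which has probability at least $\theta$. Hence
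\[
 \mu^{\otimes N}(\cA)\leq(1-\theta)\,\mu^{\otimes(N-1)}(\cA_0)+\theta\,\mu^{\otimes(N-1)}(\cA_1).
\]
If $\cA_0$ shatters $J$, then so does $\cA$. If $\cA_1$ shatters $J$, then $\cA$ shatters $J\cup\{N\}$. These two families of sets are disjoint, so the induction hypothesis for $\cA_0$ and $\cA_1$ gives \eqref{eq:pajor}.
\end{proof}

\end{document}
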